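\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\E}{{\mathbb E}}
\newcommand{\QED}{\hfill{\it Q.E.D.}\medskip}

\begin{document}

\title{FRAGMENTED BOSE-EINSTEIN CONDENSATION OF AN INTERACTING GAS
IN A UNIFORM FIELD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-dimensional boson gas with a contact repulsion $u$ is placed in a
uniform gravitational field $g$, above a floor that carries a point-like
impurity. The particle number is sent to infinity with $u$, $g$ and the
temperature $T$ held fixed. It is proved that Bose-Einstein condensation
survives the interaction at every $T>0$, but is fragmented: the $n$-th
natural orbital holds the fraction $4\tau/j_{\tau-1,n}^2$ of the particles,
where $\tau=uk_BT/2\hbar^2g$ and $j_{\nu,n}$ are the zeros of the Bessel
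function $J_\nu$. Among the potentials $x^\eta$ the uniform field is the
borderline case. Condensation is complete for $\eta>1$ and absent for $\eta<1$.
\end{abstract}

\maketitle

\section{Introduction}

Whether a boson gas condenses depends on the external fields acting on it
and on the forces between its particles. The two influences are hard to
treat together, because a repulsion, however weak, stops being a small
perturbation once many particles share one orbital. This paper treats them
together, without approximation, for a one-dimensional gas resting on a floor
under gravity.

The ideal gas was analyzed by Cavalcanti, Giacconi, Pupillo and Soldati
\cite{CGPS}. They found that in two and three dimensions an impurity is needed
for Bose-Einstein condensation (BEC) in a uniform field, while in one
dimension BEC occurs with or without it, and indeed in every potential
$x^\eta$. They left open what happens when the interaction energy outgrows the
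level spacing, as it must for large particle number. The accepted picture of
that regime in one dimension is the quasi-condensate, whose phase performs a
random walk in space \cite{PSW,MC}. It is obtained by linearizing the
fluctuations. Rigorous results on condensation in one-dimensional traps
concern ground states \cite{LSY}, or a limit in which the temperature diverges
and the coupling vanishes \cite{LNR}. For unscaled integrable interactions at
fixed temperature, S\"ut\H{o} \cite{Suto} proved generalized condensation, onto
$o(N)$ orbitals, in traps steeper than harmonic. This does not decide whether
any single orbital is macroscopically occupied. A recent preprint \cite{OAI}
proves a positive condensate fraction for dilute hard spheres in three
dimensions at low temperature, without determining its value.

Here we add a contact repulsion of arbitrary fixed strength \cite{LL} to the
one-dimensional model of Ref.~\cite{CGPS} and determine all its macroscopic
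occupation numbers. The proof consists of matching upper and lower bounds on
the one-body density matrix. The upper bound uses the complex gauge
transformation of Refs.~\cite{McS,KT}. The lower bound averages over random
routes before taking a second moment. That idea comes from
Refs.~\cite{BPP,HM,Abbe,GS} and was applied to bosons in Ref.~\cite{OAI}.
Our elementary move is a variant of the swap in the worm algorithm \cite{BPS}.
The new step is to choose the moves and routes so that the second moment can be
evaluated with its exact constant.

Section~\ref{model} states the result and computes the occupation numbers.
Sections~\ref{upper} and \ref{lower} prove the two bounds, and
Section~\ref{concl} contains the conclusions. Three auxiliary estimates are
proved in the Appendices.

\section{Interacting boson gas in a uniform field}
\label{model}

We use units $\hbar=2m=1$. The particles move on the half-line $x>0$, and the
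Hamiltonian, including the chemical potential, is
\begin{equation}
H=\sum_i\left[-\partial_i^2+V(x_i)-\mu\right]+u\sum_{i<j}\delta(x_i-x_j),
\qquad V(x)=Fx^\eta,
\end{equation}
with $u,F,\eta>0$. Gravity corresponds to $\eta=1$ and $F=mg$. An impurity of
strength $\lambda\in{\mathbb R}$ at the floor adds $\lambda|f(0)|^2$ to the
one-body quadratic form, which amounts to the boundary condition
$f'(0)=\lambda f(0)$.

We work in the grand canonical ensemble, with $Z=\Tr e^{-\beta H}$,
$\bar N=\langle N\rangle$ and
$\gamma(x,y)=\langle\psi^\dagger(y)\psi(x)\rangle$. Let
$\nu_1\ge\nu_2\ge\cdots$ be the eigenvalues of $\gamma/\bar N$. Following
Penrose and Onsager \cite{PO}, BEC means that $\nu_1$ stays away from zero as
$\bar N\to\infty$, that is, as $\mu\to\infty$. The Thomas-Fermi density and the
height of the cloud are
\begin{equation}
\rho_0(x)=\frac{[\mu-V(x)]_+}{u},\qquad \ell=(\mu/F)^{1/\eta}.
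\end{equation}
The rescaled kernel
$K_\mu(\sigma,\sigma')=\ell\,\gamma(\ell\sigma,\ell\sigma')/\bar N$ has the
same eigenvalues $\nu_n$.

\begin{theorem}
Fix $u,F,\beta,\eta>0$ and $\lambda\in{\mathbb R}$, and let $\mu\to\infty$.
Then $\bar N/\int\rho_0\to1$, and the following holds.

(i) If $\eta<1$, then $\nu_1\to0$.

(ii) If $\eta=1$, then for every $n\ge1$
\begin{equation}
\label{main}
\nu_n\to\frac{4\tau}{j_{\tau-1,n}^2},\qquad
\tau=\frac{u}{4\beta F}=\frac{u\,k_BT}{2\hbar^2g},
\end{equation}
where $j_{\tau-1,n}$ is the $n$-th positive zero of $J_{\tau-1}$.

(iii) If $\eta>1$, then $\nu_1\to1$.

\noindent
More precisely, for $\eta\ge1$ the operator $K_\mu$ converges in trace norm to
the operator $K$ supported on $0<\sigma,\sigma'<1$ with kernel
\begin{equation}
\label{K}
K(\sigma,\sigma')=\sqrt{P(\sigma)P(\sigma')}
\left(\frac{1-\max(\sigma,\sigma')}{1-\min(\sigma,\sigma')}\right)^{\tau},
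\qquad P(\sigma)=\frac{\eta+1}{\eta}\,(1-\sigma^\eta),
\end{equation}
where $\tau$ is to be replaced by $0$ if $\eta>1$.
\end{theorem}

Let us first derive (ii) and (iii) from Eq.~(\ref{K}). Trace-norm convergence
implies convergence of the eigenvalues. For $\eta>1$ the operator $K$ is a
rank-one projection, which gives (iii). For $\eta=1$ put $r=1-\sigma$ and write
an eigenfunction with eigenvalue $\nu>0$ as $\sqrt r\,y(r)$. Then
\begin{equation}
\nu\,y(r)=2\int_0^1(r_</r_>)^\tau\,r'y(r')\,dr'.
\end{equation}
Hence $y$ is bounded and satisfies
\begin{equation}
y''+\frac{y'}{r}+\left(\frac{4\tau}{\nu}-\frac{\tau^2}{r^2}\right)y=0,
\qquad y'(1)+\tau y(1)=0 .
\end{equation}
Therefore $y\propto J_\tau(jr)$ with $j^2=4\tau/\nu$, and the boundary
condition reads $jJ_\tau'(j)+\tau J_\tau(j)=jJ_{\tau-1}(j)=0$. The nonzero
eigenvalues are thus simple and belong to the list (\ref{main}). Rayleigh's sum
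$\sum_nj_{\tau-1,n}^{-2}=1/4\tau$ \cite{Wat} shows that the list adds up to
$1=\Tr K$, so all its members occur.

We add three comments.

(a) In a uniform field infinitely many orbitals are macroscopically occupied,
and together they exhaust the gas. The largest fraction behaves as $1-\tau/2$
for small $\tau$ and as $4/\tau$ for large $\tau$. At $\tau=1/2$ the fractions
are $8/[\pi(2n-1)]^2$. None of them depends on the mass of the particles.

(b) The limit does not depend on the impurity. Moreover, any fixed orbital,
including the ground state in which the ideal gas condenses, holds a vanishing
fraction of the particles. For $\eta\ge1$ this follows because the rescaled
orbital tends weakly to zero while $K$ is compact. The occupied orbitals
$\sqrt r\,J_\tau(j_{\tau-1,n}r)$ extend over the whole cloud.

(c) For $\eta=1$ the last factor in Eq.~(\ref{K}) equals
\begin{equation}
\label{phase}
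\exp\left(-\left|\int_x^y\frac{dz}{4\beta\rho_0(z)}\right|\right),
\qquad x=\ell\sigma,\quad y=\ell\sigma',
\end{equation}
which is the quasi-condensate law of Refs.~\cite{PSW,MC}. Its exponent is of
order $\ell/\mu\propto\mu^{1/\eta-1}$. This explains why $\eta=1$ is critical.

\section{Density profile and upper bound}
\label{upper}

Constants $C$ are independent of $\mu$. We write $a\lesssim b$ for $a\le Cb$,
and $a\asymp b$ if also $b\lesssim a$. We fix a number $0<\kappa\le1/100$,
sufficiently small depending on $\eta$, and set
\begin{equation}
\xi=\mu^{-1/2},\qquad h=\mu^{-1/2-2\kappa},\qquad\mu_1=\mu^{1-\kappa}.
\end{equation}
Divide the half-line into cells $B$ of length $h$. For an interval $I$, let
$n_I$ be the number of particles in $I$ and let $\bar n_I=\int_I\rho_0$. Put
$D=\sum_B|n_B-\bar n_B|$. The following estimate is proved in
Appendix~\ref{appA}.

\begin{lemma}
\label{L1}
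$\Tr e^{-\beta(H-\mu_1D)}\le Z\,e^{C\ell\mu_1^2}$.
\end{lemma}

Since $\ln\Tr e^{-\beta(H-tD)}$ is convex in $t$, it follows that
\begin{equation}
\label{D}
\langle D\rangle\lesssim\ell\mu_1,\qquad
\Tr e^{-\beta(H-tD)}\le Z\,e^{C\ell\mu_1t}\quad(0\le t\le\mu_1).
\end{equation}
Thus $\langle|n_I-\bar n_I|\rangle=o(\mu\ell)$ for every interval, and
$\bar N/\int\rho_0\to1$. Because $N\le\int\rho_0+D$ and $N$ commutes with $H$,
the lemma also gives $\langle N^2\rangle\lesssim(\mu\ell)^2$.

We shall need one operator inequality. If $\Xi$ is a bounded real Lipschitz
function of the coordinates, then in each sector of fixed particle number the
Schatten norms obey
\begin{equation}
\label{Sch}
\|e^{-\Xi}e^{-tH}e^{\Xi}\|_p\le\|e^{-t(H-|\nabla\Xi|^2)}\|_p .
\end{equation}
Indeed, $e^{-\Xi}He^{\Xi}$ is defined by a closed sectorial form whose real part
is $H-|\nabla\Xi|^2$. For matrices one has
$\|e^{-A}\|_p\le\|e^{-(A+A^\dagger)/2}\|_p$ (Ref.~\cite{Bha}, Theorem IX.3.1).
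Apply this to the compressions of the form onto the lowest eigenvectors of its
real part. The corresponding semigroups converge strongly, and the norms are
lower semicontinuous, which gives (\ref{Sch}).

\begin{lemma}
\label{L2}
Let $\eta\le1$, and let $I<J$ be separated subintervals of $[0,\ell]$, fixed on
the scale $\ell$. Let $\varphi$ be a fixed function of $x/\ell$, smooth on the
closed gap between them, equal to $0$ to the left of the gap and to $\varphi_*$
to its right. Then
\begin{equation}
\|1_I\gamma1_J\|\le\sqrt{\bar n_I\bar n_J}\,
\exp\left(-\varphi_*+\beta\int\varphi'^2\rho_0\right)+o(\bar N).
\end{equation}
\end{lemma}

\noindent{\it Proof.}
Let $f$ and $f'$ be normalized and supported in $I$ and $J$. By (\ref{D}) there
is an event of probability $1-o(1)$ on which $n_I\le\bar n_I+o(\bar N)$ and
$n_J\le\bar n_J+o(\bar N)$. Let $\Pi$ be its indicator and
$A=\psi^\dagger(f')\psi(f)\Pi$. Then
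$\|A\|\le\sqrt{\bar n_I\bar n_J}+o(\bar N)$. By the Schwarz inequality and the
bound on $\langle N^2\rangle$, we have
$\langle f,\gamma f'\rangle=\langle A\rangle+o(\bar N)$ uniformly in $f,f'$.

With $\Xi=\sum_i\varphi(x_i)$ one has $e^{-\Xi}Ae^{\Xi}=e^{-\varphi_*}A$.
Cyclicity of the trace and (\ref{Sch}) give
\begin{equation}
Z\,|\langle A\rangle|\le e^{-\varphi_*}\|A\|\,
\Tr e^{-\beta[H-\sum_i\varphi'(x_i)^2]}.
\end{equation}
Finally, $\sum_i\varphi'(x_i)^2\le\int\varphi'^2\rho_0+o(1)+C\ell^{-2}D$. By
(\ref{D}) the last term costs a factor $e^{C\mu_1/\ell}$, which tends to $1$.
\QED

Divide $[0,\ell]$ into $k$ equal intervals. The region $x>\ell$ contains
$o(\bar N)$ particles. By positivity of $\gamma$,
\begin{equation}
\label{CS}
\|1_I\gamma1_J\|\le\sqrt{\langle n_I\rangle\langle n_J\rangle},
\end{equation}
so the diagonal and adjacent blocks of $\gamma$ together have norm
$O(\bar N/k)$.

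If $\eta<1$, then $\int\varphi'^2\rho_0\lesssim\mu/\ell\to0$ for any $\varphi_*$.
All other blocks are therefore $o(\bar N)$, and letting $k\to\infty$ proves part
(i) of the theorem.

If $\eta=1$, we choose $\varphi'=1/(2\beta\rho_0)$ in the gap, which produces the
factor (\ref{phase}). If $\eta>1$, we use only (\ref{CS}). In both cases,
letting $k\to\infty$ after $\mu\to\infty$, we obtain
\begin{equation}
\label{limsup}
\limsup_{\mu\to\infty}\int_{\cal I}\int_{\cal J}K_\mu\le\int_{\cal I}\int_{\cal J}K
\end{equation}
for all bounded intervals ${\cal I},{\cal J}$.

\section{Lower bound}
\label{lower}

From now on $\eta\ge1$. The {\em bulk} is $[\epsilon\ell,(1-\epsilon)\ell]$, for
an arbitrary fixed $\epsilon>0$. Divide the imaginary-time circle into $M$ slabs,
labelled by $q$ modulo $M$, where $M\asymp\mu^{1+2\kappa}$ is a power of two. Put
\begin{equation}
\delta=\beta/M,\qquad w=\sqrt\delta\asymp\mu^{-1/2-\kappa},\qquad
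\Lambda=\sqrt{\ln\mu}.
\end{equation}
Thus $1/\mu\ll h\ll w\ll\xi$.

In the Feynman-Kac representation \cite{Gin}, a configuration consists of a
finite set of Brownian {\em pieces} in each slab. The end points of the pieces
of one slab are the starting points of those of the next, and these points are
integrated as unordered sets. A piece $b$ has weight
$dW(b)\exp[-\int(V-\mu)dt]$. Here $dW$ is the positive bridge measure of the
half-line. Away from the floor it is the usual one, with kernel
$p_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. Each pair of pieces in a slab has weight
$e^{-U}$, where $U(b,b')=u\int\delta(b-b')\,dt$ is a local time. Integrating the
maximum of the bridge density over time shows that, for a free bridge $b$ of
duration $t$ and any given path $b'$,
\begin{equation}
\label{U}
\E\,U(b,b')\le u\sqrt t .
\end{equation}

These {\em closed} configurations carry a measure ${\cal W}_0$ of mass $Z$. In
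an {\em open} configuration one piece starting at time $0$, the {\em head}, has
no predecessor, and one end point at time $0$, the {\em tail}, has no successor.
Their measure ${\cal W}_1$ gives mass $Z\gamma(B,B')$ to the configurations with
head in $B$ and tail in $B'$, where $\gamma(B,B')=\int_B\int_{B'}\gamma$. The
kernel $\gamma$ is symmetric and nonnegative.

Let $n_{qB}$ be the number of pieces of slab $q$ that start in $B$. Let
$n_{qBk}$ be the number of those that end $k$ cells further up, and put
$\pi_k=h\,p_\delta(kh)$. Appendix~\ref{appB} proves the following.

\begin{lemma}
\label{L3}
Fix $C_1$. With probability $1-o(1)$ under ${\cal W}_0/Z$, for all slabs and
throughout the bulk:

(G1) every piece, in the bulk or not, stays within $C\Lambda w$ of its start;

(G2) at most $C\mu\xi$ pieces start in any interval of length $\xi$;

(G3) $n_{qB}\ge\mu^{1-\kappa/4}h$;

(G4) $n_{qBk}=[1+o(1)]\,\pi_kn_{qB}$ for $|k|h\le C_1w$;

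(G5) $\sum_{q,B}|n_{qB}-\bar n_B|\le M\ell\mu^{1-\kappa/2}$.
\end{lemma}

Call a cell {\em typical} if $\langle|n_B-\bar n_B|\rangle\le\mu^{1-\kappa/2}h$.
By (\ref{D}), all but a fraction $o(1)$ of the bulk cells are typical. Fix two
typical bulk cells $B_\pm$ whose centers satisfy $x_+-x_-\ge\epsilon\ell$. Let
${\cal G}$ be the event that (G1)--(G5) hold and that
$n_{0B_\pm}=[1+o(1)]\bar n_{B_\pm}$. Its probability tends to $1$, uniformly in
$B_\pm$.

A {\em route} is a sequence of cells $\omega=(B_0,\ldots,B_{s_*})$ with
$B_0=B_-$, $B_{s_*}=B_+$ and $s_*$ a multiple of $M$. Step $s$ takes place in
slab $s$ modulo $M$ and advances by $k_s$ cells. We require $|k_s|h\le C_1w$. We
also require $B_s$ and $B_{s'}$ to be more than $10\xi$ apart whenever $s\ne s'$
and $s\equiv s'$ modulo $M$.

Given a small $\vartheta>0$ and an array $(n_{qB})$, define the {\em overlap} of
two routes as $O=\sum_{s\equiv s'}o_{ss'}$, where
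\begin{equation}
\label{overlap}
o_{ss'}=\frac{1_{\{B_s=\tilde B_{s'}\}}}{n_{sB_s}}
\left[(1+\vartheta^4)\frac{1_{\{k_s=\tilde k_{s'}\}}}{\pi_{k_s}}-(1-\vartheta^4)\right]
+C_2w\,1_{\{{\rm dist}(B_s,\tilde B_{s'})\le3\xi\}} .
\end{equation}
Appendix~\ref{appC} proves the next lemma.

\begin{lemma}
\label{L4}
For every small $\vartheta$ there are a constant $C_1$ and a probability
distribution of routes, staying within $o(\ell)$ of $[x_-,x_+]$, with the
following property. For any fixed $C_2$, and uniformly over arrays that satisfy
(G3) and (G5) up to constant factors, two independent routes obey
\begin{equation}
\label{EO}
\ln\E\,e^{O}\le(1+C\vartheta^2)\int_{x_-}^{x_+}\frac{dx}{2\beta\rho_0}+o(1),
\end{equation}
with $C$ independent of $\vartheta$.
\end{lemma}

We now describe how a head is moved along a route. Call a piece {\em short} if
it stays within $\xi$ of its start. For a configuration $X$ and a given slab,
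let
\begin{equation}
\label{G}
G(x,y|X)=\int_{\rm short}dW_{xy}(b)\,
\exp\Big[-\int(V-\mu)\,dt-\sum_{b'\in X}U(b,b')\Big].
\end{equation}
Let $G(x,y;x',y'|X)$ be the same integral for two short pieces, including their
mutual interaction.

At step $s$ the head $b_0$ runs from a point $a\in B_s$ to some point $e$.
Choose uniformly one of the pieces of this slab that go from $B_s$ to $B_{s+1}$.
If it is $b_0$, delete it. Otherwise it runs from some $z$ to some $a'$. In that
case delete both it and $b_0$, and insert a piece from $z$ to $e$, drawn from
the normalized measure (\ref{G}) in the field of the remaining pieces. In both
cases the successor of the chosen piece becomes the new head. If a required
piece does not exist, or a deleted piece is not short, the configuration is
discarded.

Let $X$ be the configuration after the step, with its head at $a'$. To recover
the previous configuration one must specify $a$ and, in the second case, which
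piece $j$ of $X$ was inserted. The number of available choices was always
$n_{sB_sk_s}(X)+1$. The step therefore transports the Feynman-Kac measure to a
measure with relative density $\int_{B_s}da\,R_s(a,a'|X)$, where
\begin{equation}
\label{R}
R_s(a,a'|X)=\frac{1}{n_{sB_sk_s}(X)+1}\left[G(a,a'|X)+
\sum_j\frac{G(z_j,a';a,e_j|X\setminus j)}{G(z_j,e_j|X\setminus j)}\right].
\end{equation}
The sum runs over the short pieces $j$ of the slab, from $z_j\in B_s$ to $e_j$.
Different steps of a route occur in different slabs or more than $10\xi$ apart.
They do not influence one another, so every $R_s$ may be evaluated on the final
configuration.

We use the steps in two ways. First, start from a closed configuration in
${\cal G}$, cut it at the start of a uniformly chosen piece of slab $0$ in
$B_-$, and follow $\omega$. By (G1), (G3) and (G4) nothing is discarded. The
result is an open configuration $Y$ with tail at $a_0\in B_-$ and head at
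$a_{s_*}\in B_+$. The image of $1_{\cal G}{\cal W}_0$ has a density $f_\omega$
with respect to ${\cal W}_1$, and
\begin{equation}
\label{f}
\int f_\omega\,d{\cal W}_1={\cal W}_0({\cal G}),\qquad
f_\omega(Y)\le\frac{1}{n_{0B_-}(Y)+1}\int\prod_{s=1}^{s_*-1}da_s
\prod_{s=0}^{s_*-1}R_s(a_s,a_{s+1}|Y).
\end{equation}
Here and below $a_s$ is integrated over $B_s$.

Second, start from an open configuration with head in $B_-$ and tail
$z\in B_+$, and follow $\omega$. Then close it by replacing the final head,
required to be short, with a piece drawn from (\ref{G}) that runs from $z$ to
the same end point. The image of ${\cal W}_1$ has density
\begin{equation}
\label{fp}
f'_\omega(X)=\int\prod_{s=0}^{s_*}da_s\prod_{s=0}^{s_*-1}R_s(a_s,a_{s+1}|X)
\sum_j\frac{G(a_{s_*},e_j|X\setminus j)}{G(z_j,e_j|X\setminus j)}
\end{equation}
with respect to ${\cal W}_0$, where $j$ runs over the short pieces of slab $0$
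that start in $B_+$.

The central point is that the long products in (\ref{f}) and (\ref{fp}) need not
be evaluated. They cancel except where two routes meet.

\begin{lemma}
\label{L5}
Let $Y$ be obtained from $X\in{\cal G}$ along $\omega$. If $C_2$ is large enough,
then for every route $\tilde\omega$
\begin{equation}
\label{comp}
f_{\tilde\omega}(Y)\le\frac{1+o(1)}{h^2\,\bar n_{B_-}\bar n_{B_+}}\;
e^{O}\,f'_{\tilde\omega}(X).
\end{equation}
The overlap may be computed with any array that differs from that of $X$ by at
most one in each entry.
\end{lemma}

\noindent{\it Proof.}
All the bridges in question have end points within $O(\Lambda w)$ of each other,
so they are short with probability $1-o(1)$. Their potential energy is
$O(\mu\delta)=o(1)$. By (G1), (G2) and (\ref{U}), their mean interaction energy
is $O(w\mu\xi)=o(1)$. Jensen's inequality and $U\ge0$ then show that each $G$
equals its free value up to a factor $1+o(1)$. Since $h\Lambda/w\to0$, every term
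in the bracket of (\ref{R}) equals $[1+o(1)]\,p_\delta(a'-a)$, for both $X$ and
$Y$.

It also follows that the normalized measures (\ref{G}) are at most twice the
free ones. By (\ref{U}) and Jensen's inequality, adding or removing one piece of
the environment changes any $\ln G$ by $O(w)$.

Consider a step $s'$ of $\tilde\omega$. If no step of $\omega$ lies within $3\xi$
in the same slab, then $R_{s'}$ is the same for $X$ and $Y$. Otherwise there is
exactly one such step $s$, and it has altered at most three pieces. If
$B_s\ne\tilde B_{s'}$, the two brackets contain corresponding terms and the
denominators agree, so the ratio is $e^{O(w)}$.

If $B_s=\tilde B_{s'}$, put $n=n_{sB_s}(X)$. The bracket has $n+1$ terms for $X$
and $n$ terms for $Y$. All but at most two of the former and one of the latter
correspond to each other. The denominator for $Y$ is smaller by one if
$k_s=\tilde k_{s'}$, and is unchanged otherwise. Hence
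\begin{equation}
\frac{R_{s'}(a,a'|Y)}{R_{s'}(a,a'|X)}\le e^{Cw}
\left(1-\frac{1-o(1)}{n}\right)
\left(1+\frac{1_{\{k_s=\tilde k_{s'}\}}}{n_{sB_sk_s}(X)}\right).
\end{equation}
By (G4) this is at most $e^{o_{ss'}}$. The margin $\vartheta^4$ absorbs the
$o(1)$ terms and a unit change in $n$.

It remains to compare the ends. The first and last factors $R_s$ change by a
factor $1+o(1)$ as $a_0$ and $a_{s_*}$ vary in their cells, so the two extra
integrals in (\ref{fp}) give $[1+o(1)]h^2$. The sum over $j$ in (\ref{fp}) is
$[1+o(1)]\bar n_{B_+}$. Finally,
$n_{0B_-}(Y)+1=n_{0B_-}(X)=[1+o(1)]\bar n_{B_-}$.
\QED

We can now complete the proof of the theorem. The integral
$\int f_\omega f_{\tilde\omega}\,d{\cal W}_1$ is the integral over
$X\in{\cal G}$ of the mean of $f_{\tilde\omega}(Y)$, with $Y$ obtained from $X$
along $\omega$. Insert (\ref{comp}). Then use the definition of
$f'_{\tilde\omega}$ to pass from $X$ back to the open configuration $X'$ from
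which it arose.

The arrays of $X$ and $X'$ differ by at most one in each entry, and by at most
$s_*\lesssim M\ell$ in total. The overlap can thus be computed with the array of
$X'$, and that array satisfies (G3) and (G5) up to constant factors. This gives
\begin{equation}
\int f_\omega f_{\tilde\omega}\,d{\cal W}_1\le
\frac{1+o(1)}{h^2\bar n_{B_-}\bar n_{B_+}}\int e^{O}\,d{\cal W}_1(X').
\end{equation}
The last integral runs over configurations with head in $B_-$, tail in $B_+$ and
such an array. This domain does not depend on the routes, so we may average over
them at fixed $X'$.

Let ${\cal E}$ be the right-hand side of (\ref{EO}) and let
$\bar f=\E f_\omega$. The support of $\bar f$ has mass at most
$Z\gamma(B_-,B_+)$. The Schwarz inequality gives
\begin{equation}
{\cal W}_0({\cal G})^2\le Z\gamma(B_-,B_+)\int\bar f^2\,d{\cal W}_1
\le[1+o(1)]\,\frac{Z^2\gamma(B_-,B_+)^2}{h^2\bar n_{B_-}\bar n_{B_+}}\,e^{\cal E}.
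\end{equation}
Since ${\cal W}_0({\cal G})/Z\to1$, we arrive at
\begin{equation}
\frac{\gamma(B_-,B_+)}{h^2}\ge[1-o(1)]\sqrt{\rho_0(x_-)\rho_0(x_+)}\,
\exp\left[-(1+C\vartheta^2)\int_{x_-}^{x_+}\frac{dx}{4\beta\rho_0}\right].
\end{equation}

Sum this over typical cells, use $\gamma\ge0$ for the other pairs, and let
$\vartheta$ and $\epsilon$ tend to zero after $\mu\to\infty$. The result is the
lower bound matching (\ref{limsup}). Therefore $K_\mu\to K$ weakly. Positive
operators that converge weakly, and whose traces converge to the trace of the
limit, converge in trace norm (Ref.~\cite{Sim}, Theorem 2.20). Here
$\Tr K_\mu=\Tr K=1$, and the theorem is proved.
\QED

\section{Conclusions}
\label{concl}

We have answered the one-dimensional case of the question left open in
Ref.~\cite{CGPS}, for a contact repulsion of any strength and at any positive
temperature. The ideal gas condenses in every potential $x^\eta$, whereas the
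interacting gas does so if and only if $\eta\ge1$. For $\eta>1$ a single orbital
holds almost all the particles. In a uniform field the height of the cloud and
the thermal coherence length both grow like $\bar N^{1/2}$. The condensate then
splits into infinitely many fragments, whose weights depend only on
$uk_BT/2\hbar^2g$. The impurity does not affect any of these limits.

The proof is given in the grand canonical ensemble and yields no rate of
convergence. It does not cover two- or three-dimensional vessels. In particular,
the local lower bound on the density in Appendix~\ref{appB} uses the contact form
of the interaction, and a substitute would be needed for potentials of finite
range.

\appendix

\section{}
\label{appA}

We prove Lemma~\ref{L1} by the cell method of Ref.~\cite{LY}. For $f\in H^1(B)$,
$y\in B$ and $0<\epsilon'<1$, the bound $|f(x)-f(y)|^2\le h\int_B|f'|^2$ gives
\begin{equation}
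|f(y)|^2\ge\frac{1-\epsilon'}{h}\int_B|f|^2-\frac{h}{\epsilon'}\int_B|f'|^2 .
\end{equation}
Fix a constant $A\ge8$, and put $n_*=A\mu h/u$ and $\epsilon'=un_*h=A\mu h^2$. If
a cell contains $n$ particles, keep the fraction $\min(1,n_*/n)$ of their
interaction and apply this inequality to every ordered pair. At most half of
their kinetic energy is used. Another quarter of the total kinetic energy
${\cal T}$ controls the impurity, at a cost $CN$. Hence
\begin{equation}
\label{cell}
H\ge\frac{\cal T}{4}+\sum_iV(x_i)+\sum_Be(n_B)-(\mu+C)N,\qquad
e(n)=(1-\epsilon')\frac{u}{2h}(n-1)\min(n,n_*).
\end{equation}

Take $A=8$ and let $V_B=\inf_BV$. Then $V\ge\min(V_B,3\mu)+(V-3\mu)_+$ on $B$. It
follows that $H-\mu_1D$ is bounded below by the ideal-gas Hamiltonian with
one-body operator $-\frac14\partial^2+(V-3\mu)_++1$, plus the sum over cells of
\begin{equation}
e(n_B)+[\min(V_B,3\mu)-\mu-C]\,n_B-\mu_1|n_B-\bar n_B| .
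\end{equation}
This expression is nonnegative if $V_B\ge3\mu$ or $n_B>n_*$. Otherwise
$e(n)\ge un^2/2h-Ch(\mu^3h^2+\mu/h)\ge un^2/2h-Ch\mu_1^2$. With
$m_B=(\mu-V_B)_+$, completing the square bounds the expression below by
\begin{equation}
-\frac{hm_B^2}{2u}-Ch\mu_1^2-\mu_1\left|\frac{hm_B}{u}-\bar n_B\right| .
\end{equation}
There are $O(\ell/h)$ cells with $V_B<3\mu$. As $V$ is monotone, their total is
at least $-\frac u2\int\rho_0^2-C\ell\mu_1^2$. The logarithm of the ideal-gas
partition function is $O(\ell)$, by Neumann bracketing on unit intervals. Thus
\begin{equation}
\ln\Tr e^{-\beta(H-\mu_1D)}\le\frac{\beta u}{2}\int\rho_0^2+C\ell\mu_1^2 .
\end{equation}

In the other direction, take the coherent state of amplitude $\sqrt{\rho_0}$,
cut off linearly on $[1,2]$ and on $[\ell-2,\ell-1]$. Its energy is at most
$-\frac u2\int\rho_0^2+C\mu^2$, so
$\ln Z\ge\frac{\beta u}2\int\rho_0^2-C\mu^2$. Since $\mu^2\lesssim\ell\mu_1^2$ for
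small $\kappa$, the lemma follows.

\section{}
\label{appB}

We prove Lemma~\ref{L3}. Property (G5) follows from (\ref{D}), invariance under
time translation and Markov's inequality. The other properties are obtained in
three stages. Localization and short-time trajectory estimates play a similar
role in Ref.~\cite{OAI}.

{\it Displacements.}
Let $Z_n$ be the $n$-particle contribution to $Z$. On functions that are
symmetric only in particles $2,\ldots,n$, the trace of $e^{-\beta H}$ is at most
$nZ_n$, because all terms of the permutation expansion are positive. Apply
H\"older's inequality on this space, together with (\ref{Sch}) for
$\Xi=-k\min(x_1,L)$, and let $L\to\infty$. This gives, for real $k$,
\begin{equation}
\E\sum_ie^{k[x_i(t)-x_i(0)]}\le\langle N^2\rangle\,e^{k^2t}.
\end{equation}
The probability that some particle is displaced by more than $y$ across a given
interval of duration $t$ is thus at most $2\langle N^2\rangle e^{-y^2/4t}$.

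For $t=2^{-l}\beta$ take $y=C\sqrt{t(l+\ln\mu)}$, and sum over all dyadic
intervals. By chaining, with probability $1-o(1)$ no particle moves more than
$C\Lambda\sqrt t$ within any interval of duration $t\in[\mu^{-2},\beta]$. This
includes (G1).

{\it Counts on the scale $\xi$.}
For a bounded function $W\ge0$ put $N_W=\sum_iW(x_i)$, and let
$\langle\cdot\rangle_s$ be the Gibbs state of $H-sN_W$. H\"older's inequality for
traces gives
\begin{equation}
\label{hol}
\E\exp\left(\pm\int_0^tN_W\,dt'\right)\le
\exp\left(\pm t\int_0^1\langle N_W\rangle_{\pm s}\,ds\right).
\end{equation}

For an upper bound take $W=\mu1_I$ with $|I|\asymp\xi$, and fix $s\in[0,1]$. Let
$m_*$ be the supremum of $\langle n_J\rangle_s$ over all intervals $J$ of length
$\xi$. It is finite. Given $J$, choose $\chi_1^2+\chi_2^2=1$ with $\chi_1=1$ on
$J$, $\chi_1$ supported within $\xi$ of $J$, and
$\chi_1'^2+\chi_2'^2\le C\mu$. The isometry $f\mapsto(\chi_1f,\chi_2f)$ maps the
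Gibbs state $\Gamma$ to a state on two copies of Fock space, with marginals
$\Gamma_1$ and $\Gamma_2$ \cite{Lew}. Subadditivity of entropy,
$\chi_1^4+\chi_2^4\le1$ and the localization formula for the kinetic energy show
that the free-energy functional satisfies
\begin{equation}
{\cal F}(\Gamma)\ge{\cal F}(\Gamma_1)+{\cal F}(\Gamma_2)-C\mu m_* .
\end{equation}
Since $\Gamma$ minimizes ${\cal F}$, we get ${\cal F}(\Gamma_1)\le C\mu m_*$.

On the other hand, $\Gamma_1$ is supported on $O(\xi/h)$ cells. For any constant
$A'$, Eq.~(\ref{cell}) with $A$ large enough gives
${\cal F}(\Gamma_1)\ge A'\mu\langle n_J\rangle_s-C_{A'}\mu^2\xi$. Choosing
$A'=2C$ and taking the supremum over $J$, we find $m_*\lesssim\mu\xi$. Hence
$\langle N_W\rangle_s\lesssim\mu^2\xi$.

For a lower bound, note that $\mu-V\ge c\mu$ in the bulk, for some $c>0$. Take
there a bump function $0\le f\le1$ whose width is a large constant times $\xi$,
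so that $\int f'^2\le(c\mu/4)\int f^2$. Put $W=c\mu f^2/4$. In any Gibbs state
the double commutator of an operator and its adjoint with the Hamiltonian has
nonnegative mean. For $\psi(f)$ and the Hamiltonian $H+sN_W$ this reads
\begin{equation}
\int\left[f'^2+(V-\mu+sW)f^2\right]
+2u\int f^2\langle\psi^\dagger\psi\rangle_{-s}\ge0 .
\end{equation}
Hence $\langle N_W\rangle_{-s}\gtrsim\mu^2\xi$ for $0\le s\le1$.

Use (\ref{hol}) with $t=\mu^{-5/4}$, so that $t\mu^2\xi=\mu^{1/4}$. The time
averages of the counts then obey the corresponding upper and lower bounds, except
with probability $\exp(-c'\mu^{1/4})$. During the time $t$ all particles move by
$o(\xi)$. A union bound now gives (G2). It also shows that, at the start of every
slab, every bulk cell lies in an interval $I$ with $|I|\asymp\xi$ and
$n_I\asymp\mu\xi$.

{\it Resampling.}
Fix a slab, and take its initial time to be $0$. Let ${\cal S}$ be the set of
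trajectories that are in such an interval $I\supset B$ at time $0$. Condition on
${\cal S}$, on the positions of its members at times $\pm\xi^2$, and on the rest
of the configuration outside these portions. We may restrict attention to
conditioned data that obey the bounds above.

Fix in addition all portions of ${\cal S}$ but one. Given its position at time
$0$, the remaining portion consists of two bridges. With probability at least
$1/2$ these stay within $O(\Lambda\xi)$ of $I$, where they can meet only
$O(\Lambda\mu\xi)$ other portions. By (\ref{U}) and Jensen's inequality their mean
Boltzmann weight is at least $e^{-C\Lambda}$. It is at most $C$, because $V,U\ge0$
and the half-line heat kernel is $1+o(1)$ times the free one for these end points.
The free density of the position at time $0$ varies over $I$ by a factor of at
most $e^{C\Lambda}$.

The conditional probability of being in $B$ is therefore at least
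$e^{-C\Lambda}h/\xi$, whatever the other portions are. So $n_{qB}$ dominates a
binomial variable of mean $e^{-C\Lambda}\mu h=\mu^{1-o(1)}h$. Chernoff's bound and
a union bound give (G3).

Repeat the argument with $I=B$ and the time window $[0,t]$, where
$t=\delta\mu^\kappa$. The mean energy is now $O(\mu t+\sqrt t\,\mu\xi)=o(1)$, also
when the position at time $\delta$ is prescribed within $O(w)$ of $B$. For a free
bridge, the displacement at time $\delta$ has mean $O(\Lambda\delta/\sqrt t)=o(w)$
and variance $2\delta[1-o(1)]$. Each trajectory thus advances by $k$ cells with
conditional probability $[1+o(1)]\pi_k$, whatever the others do. By (G3),
$\pi_kn_{qB}$ exceeds a positive power of $\mu$. Chernoff's bounds give (G4).

\section{}
\label{appC}

We prove Lemma~\ref{L4}. The routes are randomized on several scales, as in
Ref.~\cite{HM}. Constants may depend on $\vartheta$, except in the terms written
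$O(\vartheta^2)$ and $O(\vartheta^4)$.

{\it The routes.}
Divide $[x_-,x_+]$ into equal blocks of length
\begin{equation}
d=[1+o(1)]\min(\vartheta Mw,\ \ell\mu^{-\kappa}).
\end{equation}
Attach to the block boundaries independent phases $\theta_i$, uniform on $[0,M)$,
with the first and last equal to zero. Let the curve $\zeta(s)$ start at $x_-$ and
cross block $i$ at constant speed, in the time $T_i\in[M,2M)$ determined by
$T_i\equiv\theta_{i+1}-\theta_i$ modulo $M$. The total time $s_*$ is a multiple of
$M$.

Take powers of two $L_1\asymp\mu^{1/3}$ and $L_2\asymp\mu^{1/2+14\kappa}$, and put
$L_0=1$. For $l=0,1,2$, let $g_l(s)$ interpolate linearly between independent
values at the multiples of $L_l$, with $g_l(0)=g_l(s_*)=0$. For $l=1,2$ these
values are uniform on $[-\vartheta L_lw,\vartheta L_lw]$. For $l=0$ they are
centered Gaussians of variance $\delta$, conditioned to be at most $A_0w$ in
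modulus, where $A_0=A_0(\vartheta)$ is large. Let $B_s$ be the cell that contains
\begin{equation}
z_s=\zeta(s)+g_0(s)+g_1(s)+g_2(s).
\end{equation}
The steps are $O(w)$, which fixes $C_1$. The curve $\zeta$ advances by at least
$d/2$ in time $M$, while $|z_s-\zeta(s)|\lesssim L_2w\asymp\mu^{13\kappa}\ll d$.
So this is a route.

{\it Reduction to the mean.}
Call a pair $s\equiv s'$ {\em near} if
${\rm dist}(B_s,\tilde B_{s'})\le3\xi$. Only near pairs contribute to $O$. By (G3)
each contributes at most $\epsilon_0=\mu^{-1/2+4\kappa}$ in modulus. Let
${\cal A}$ be $\epsilon_0$ times the number of near pairs. Given $\zeta$ and
$\tilde\zeta$, each $s$ has at most one possible partner $s'$.

Suppose that $Y_j$ are functions of independent variables, that each variable
enters at most $r$ of them, and that $|Y_j|\le A_j\le\alpha\le1/r$. The
generalized H\"older inequality \cite{Fin} states that
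$\E\prod e^{Y_j}\le\prod(\E e^{rY_j})^{1/r}$. Together with $e^y\le1+y+y^2$ for
$|y|\le1$, it gives
\begin{equation}
\label{fin}
\ln\E\,e^{\sum Y_j}\le\sum\E Y_j+r\alpha\sum\E A_j .
\end{equation}
We apply this three times, with bounded $r$, to both routes at once. Each error
term is carried into the next application.

First average over $g_0$ and $g_1$, grouping the steps $s$ in runs of length
$L_1$. Here $\alpha\lesssim\epsilon_0L_1$.

Next average over $g_2$, using runs of length $L_2$. For $0<s<s_*$, averaging over
$g_l$, with $l=1$ or $2$, makes the probability that $s$ is near its partner at
most
\begin{equation}
\label{near}
\frac{C\xi}{w\min(L_l,s,s_*-s)} .
\end{equation}
The case $l=1$ gives $\alpha\lesssim\epsilon_0(\xi/w)(L_2/L_1+\ln\mu)$.

Finally average over the phases, grouping the steps by blocks. Since $L_1$ and
$L_2$ divide $M$, each group now depends only on the phases of a few neighboring
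boundaries. The case $l=2$ of (\ref{near}) gives
$\alpha\lesssim\epsilon_0(\xi/w)(M/L_2+\ln\mu)$.

All three values of $\alpha$ are $O(\mu^{-7\kappa})$. Therefore
\begin{equation}
\label{red}
\ln\E\,e^O\le\E\,O+C\mu^{-7\kappa}\,\E{\cal A}.
\end{equation}

{\it The mean.}
By (\ref{near}), pairs with a step in the first or last block contribute
$O(\mu^{-7\kappa})$ to $\E{\cal A}$. In any other block, $T_i$ is independent of
the uniform phase $\theta_i$. Given the speed $v=d/T_i$, the points $\zeta(s)$ that
belong to a given slab therefore have intensity exactly $dx/(Mv)\le2\,dx/d$. It
follows that
\begin{equation}
\E{\cal A}\lesssim\epsilon_0M\xi\ell/d^2+\mu^{-7\kappa}
\asymp\mu^{6\kappa}\ell/d^2+\mu^{-7\kappa}.
\end{equation}
If $\eta>1$ and $\kappa$ is small, this tends to zero for both possible values of
$d$. Since $|O|\le{\cal A}$, the lemma follows in that case.

If $\eta=1$, then $d=[1+o(1)]\vartheta Mw$ and $\E{\cal A}\lesssim\mu^{4\kappa}$.
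The error in (\ref{red}) tends to zero. So does the contribution of the term
$C_2w$ in (\ref{overlap}), which is $O(w\mu^{4\kappa}/\epsilon_0)$. So does that of
the cells within $CL_2w$ of a block boundary, which is $O(\mu^{4\kappa}L_2w/d)$.

Consider one of the remaining cells, outside the two end blocks, and a slab. Let
$Q_k$ be the mean number of steps that start there and advance by $k$ cells, and
let $Q=\sum_kQ_k$. The intensity of $\zeta(s)$ is uniform, so the position within
the cell is uniform and independent of the increment. That increment is
$\Delta+g_0(s+1)-g_0(s)$, where $\Delta$ is the sum of $v$ and the slopes of $g_1$
and $g_2$. We have $\E(\Delta|v)=v$, $|\Delta|\le6\vartheta w$ and
$v\ge\vartheta w/3$. For large $A_0$ and $\mu$,
\begin{equation}
Q=\frac hM\,\E\frac1v,\qquad
Q_k\le(1+\vartheta^4)\,\frac{h^2}{M}\,\E\,\frac{p_\delta(kh-\Delta)}{v}.
\end{equation}
Now use the Gaussian identity
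$\int p_\delta(y-\Delta)\,p_\delta(y-\tilde\Delta)\,dy/p_\delta(y)
=e^{\Delta\tilde\Delta/2\delta}$ and $h/w\to0$. They give
\begin{align}
(1+\vartheta^4)\sum_k\frac{Q_k^2}{\pi_k}-(1-\vartheta^4)Q^2
&\le\frac{h^2}{M^2}\,\E\,\frac{\Delta\tilde\Delta/2\delta+O(\vartheta^4)}{v\tilde v}
\nonumber\\
&=\frac{h^2}{2\delta M^2}\,[1+O(\vartheta^2)] .
\end{align}

The contribution of this cell and slab to $\E\,O$ is the left-hand side divided by
$n_{qB}$. By (G3),
$|1/n_{qB}-1/\bar n_B|\lesssim\mu^{\kappa/4}|n_{qB}-\bar n_B|/(\mu h)^2$. With (G5),
and summing over the cells between $x_-$ and $x_+$, this yields
\begin{equation}
\sum_{q,B}\frac1{n_{qB}}=[1+o(1)]\,\frac{M}{h^2}\int_{x_-}^{x_+}\frac{dx}{\rho_0}.
\end{equation}
Since $M\delta=\beta$, Eq.~(\ref{EO}) follows.

\end{document}
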